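\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\A{{\mathbb A}}
\def\Gm{{\mathbb G}_m}
\def\OO{{\mathcal O}}
\def\p{\mathfrak{p}}
\def\Gal{\mathrm{Gal}}
\def\Fr{\mathrm{Fr}}
\def\Cl{\mathrm{Cl}}
\def\cl{\mathrm{cl}}
\def\tr{\mathrm{tr}}
\def\ord{\mathrm{ord}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\El{\bar{E}_{\lambda}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Rationality of Tate lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Tate, an $\ell$-adic representation of the Galois group of a number field can be lifted through any central torus. The Frobenius traces of a lift are obtained by extracting roots, prime by prime, and they may generate an infinite extension of $\Q$. The conjectures of Fontaine--Mazur and Tate predict that this never happens for a geometric lift. We prove this prediction for all members of geometric compatible systems and all central extensions. We also show that the lifts through a central torus, if they exist, may be chosen over a single number field and compatible up to a fixed finite central subgroup.
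\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, $\OO_K$ its ring of integers and $\Gamma_K=\Gal(\bar{\Q}/K)$. All number fields are viewed as subfields of $\bar{\Q}\subset\C$. For a finite place $v$ of $K$ we denote by $\Gamma_v$ a decomposition group and by $\Fr_v$ an arithmetic Frobenius element. Reciprocity maps send uniformizers to arithmetic Frobenius elements, and the cyclotomic character has Hodge--Tate weight $1$.

Let $E$ be another number field. If $\lambda$ is a finite place of $E$ then $\ell$ always denotes its residue characteristic. We fix an algebraic closure $\El$ of $E_\lambda$ and an $E$-embedding $\bar{\Q}\hookrightarrow\El$.

Let $H$ be a reductive group over $E$; reductive groups are allowed to be disconnected. The algebra $E[H]^H$ of class functions is finitely generated, and over $\bar{\Q}$ it is spanned by the characters of irreducible representations. Let us put
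$$\Cl(H)=\mathrm{Spec}\, E[H]^H$$
and write $\cl:H\to\Cl(H)$ for the natural surjection. For $H=\GL_d$ this map sends a matrix to its characteristic polynomial.

Let $\rho:\Gamma_K\to H(\El)$ be a continuous representation that is unramified almost everywhere. It is called {\sl geometric} if it is de Rham at all places above $\ell$. It is called {\sl rational} if there is a number field $E'\supset E$ such that $\cl(\rho(\Fr_v))\in\Cl(H)(E')$ for almost all $v$.

Let $\Lambda$ be a set of finite places of $E$ of Dirichlet density $1$, for instance the set of all of them. A family of continuous representations
$$\rho_\lambda:\Gamma_K\to H(\El),\qquad \lambda\in\Lambda,$$
is a {\sl compatible system} if there are a finite set $S$ of finite places of $K$ and points $c_v\in\Cl(H)(E)$ for $v\notin S$ with the following property. Whenever $v\notin S$ and $v\nmid\ell$, the representation $\rho_\lambda$ is unramified at $v$ and $\cl(\rho_\lambda(\Fr_v))=c_v$.

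We call the system {\sl pure} if, in every representation of $H$ that kills the identity component of the center, the eigenvalues of all $c_v$ have absolute value $1$ under every complex embedding. We call the system {\sl geometric} if
\begin{itemize}
\item[(a)] each $\rho_\lambda$ is de Rham at the places above $\ell$, and crystalline at those of them that are not in $S$;
\item[(b)] for each $\tau:K\hookrightarrow\bar{\Q}$ there is a cocharacter $\mu_\tau$ of $H_{\bar{\Q}}$ such that, for all $\lambda$ and all $E$-embeddings $\iota:\bar{\Q}\hookrightarrow\El$, the Hodge--Tate cocharacter of $\rho_\lambda$ at $\iota\tau$ is conjugate to $\iota(\mu_\tau)$.
\end{itemize}

\begin{rem}\label{enlarge}
If $E'/E$ is finite then a compatible system over $E$ gives rise to one over $E'$, indexed by the places above $\Lambda$. These places have density $1$, and the new system is pure or geometric if the old one is. We may therefore enlarge $E$, as well as $S$, in all the proofs below.
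\end{rem}

Let $\pi:G\to H$ be a surjective homomorphism of reductive groups over $E$ whose kernel $C$ is central. We write $C[m]$ for the $m$-torsion subgroup of $C(\bar{\Q})$. The group $C$ acts on $\Cl(G)$ by translations. A {\sl lift} of $\rho$ is a continuous homomorphism $\tilde\rho:\Gamma_K\to G(\El)$ with $\pi\tilde\rho=\rho$.

The first part of the next statement is due to Tate \cite[Sect. 6]{SerreW}. The second one is due to Wintenberger \cite{Wint}, Conrad \cite[Sect. 6]{Conrad} and Patrikis \cite[Cor. 3.2.12]{PatV}.

\begin{thm}\label{known}
Suppose that $C$ is a torus.
\begin{itemize}
\item[(I)] $H^2(\Gamma_K,\Q/\Z)=0$. As a consequence, every $\rho$ has a lift.
\item[(II)] If $v\mid\ell$ then every de Rham (resp. crystalline) representation $\Gamma_v\to H(\El)$ has a de Rham (resp. crystalline) lift.
\end{itemize}
\end{thm}

Serre \cite[8.3]{SerreM} asked whether such lifts exist on the level of motives. Wintenberger \cite{Wint} lifted the $\ell$-adic realizations of a motive through a central isogeny, over a finite extension of $K$ that does not depend on $\ell$, provided that the Hodge structure lifts. Patrikis \cite{PatV,PatG} constructed geometric lifts through central tori over $K$ itself, with a common set of bad places, under assumptions on Hodge symmetry and on the infinite places of $K$. He left open the behavior of Frobenius elements under these lifts, and noted that he knew no Galois-theoretic approach to it \cite[Sect. 1]{PatG}. As far as we know, it has been understood only when the lift is shown to be motivic or automorphic, as in the Kuga--Satake construction and its variants \cite{Noot,PatV}.

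The first problem is whether the lifts are rational at all. Take $G=\GL_2$ and $H=\PGL_2$. Then $c_v$ is the value of $\tr^2/\det$, so the trace of a lift at $\Fr_v$ is a square root that depends on $v$. These square roots can indeed generate an infinite extension, for every choice of the lift (Example \ref{dihedral}). The conjectures of Fontaine--Mazur \cite{FM} and Tate predict, however, that every geometric representation is rational. In this paper we settle the rationality problem for lifts of compatible systems, without extending $K$ and with no assumption on the monodromy groups.

\begin{thm}\label{geom}
Let $\{\rho_\lambda\}$ be a geometric compatible system with values in $H$.
\begin{itemize}
\item[(i)] Every geometric lift of every $\rho_\lambda$ is rational.
\item[(ii)] Suppose that $C$ is a torus and that some $\rho_\lambda$ has a geometric lift. Then there exist a number field $E'$, a finite set of places $S'$, a positive integer $N$, points $\tilde c_v\in\Cl(G)(E')$ for $v\notin S'$, and geometric lifts $\tilde\rho_\lambda$ of all $\rho_\lambda$ with the following property. If $v\notin S'$ and $v\nmid\ell$ then $\tilde\rho_\lambda$ is unramified at $v$ and
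$$\cl(\tilde\rho_\lambda(\Fr_v))\in C[N]\cdot\tilde c_v\subset\Cl(G)(E').$$
\end{itemize}
\end{thm}

We prove Theorem \ref{geom} in Section \ref{HT}. The first two parts of our second result involve no $\ell$-adic Hodge theory.

\begin{thm}\label{abstract}
Let $\{\rho_\lambda\}$ be an arbitrary compatible system with values in $H$. Suppose that $C$ is a torus.
\begin{itemize}
\item[(i)] If one $\rho_\lambda$ has a rational lift then all of them do.
\item[(ii)] Rational lifts exist if the system is pure and $K$ either contains a CM field or has no totally real subfield other than $\Q$.
\item[(iii)] If the system is geometric then $\rho_\lambda$ has a rational lift if and only if it has a geometric lift.
\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{geom}(ii) does not assert that the lifts form a compatible system. In general compatible lifts do not exist, because elementwise conjugate projective representations need not be conjugate \cite[Sect. 1.1]{PatV}. For systems that come from motives one expects to be able to take $N=1$. We do not prove this.
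\end{rem}

Both theorems rest on a congruence for the valuations of Frobenius invariants, which is proved in Section \ref{PRS}. It is obtained by comparing a lift with its Galois conjugate, as in Ribet's theory of inner twists \cite{Ribet}. The use of Kummer theory to recognize a Hecke character goes back to Khare \cite{Khare}. An earlier congruence of this kind is the theorem of Elsenhans and Jahnel \cite{EJ} on the square class of $\det(1+\Fr)$ on middle cohomology. Parts (i) and (ii) of Theorem \ref{abstract} are proved in Section \ref{HC}, and part (iii) in Section \ref{HT}. Section \ref{EX} contains examples, among them the Kuga--Satake representations of an arbitrary smooth projective variety.

\section{Central tori}\label{CT}

Until the proof of Theorem \ref{geom} we assume that $C$ is a torus, and we fix a compatible system $\{\rho_\lambda\}$. Enlarging $E$, we identify $C$ with $\Gm^k$. Let $x_1,\dots,x_k$ be the coordinate characters. For a cocharacter $e\in\Z^k$ and a scalar $a$ we write $a^e$ for the corresponding point of $C$. Thus $x(a^e)=a^{\langle x,e\rangle}$ for every character $x$ of $C$.

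Since $E[G]\to E[C]$ is surjective, each $x_i$ occurs in the regular representation of $G$. Enlarging $E$ again, we choose absolutely irreducible representations $V_i$ of $G$ on which $C$ acts by $x_i$. Let $n$ be a common multiple of the numbers $d_i=\dim V_i$, and let us put
$$\delta=\bigl((\det V_1)^{n/d_1},\dots,(\det V_k)^{n/d_k}\bigr):G\to C.$$
Then $\delta(z)=z^n$ for $z\in C$, so $(\pi,\delta)$ identifies $G/C[n]$ with $H\times C$. It follows that $\Cl(H)\times C$ is the quotient of $\Cl(G)$ by the finite group $C[n]$. In particular, the geometric fibers of
\begin{equation}\label{fibers}
(\pi,\delta):\Cl(G)\to\Cl(H)\times C
\end{equation}
are exactly the $C[n]$-orbits.

A class function $f\in E[G]^G$ has {\sl weight} $x$ if $f(zh)=x(z)f(h)$ for all $z\in C$. The algebra $E[G]^G$ is graded by weights, so it has a finite set of generators each of which has a weight. If $f$ has weight $x$ then
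$$f^{\natural}=f^n/(x\circ\delta)$$
is a class function on $H$. Hence $f^\natural(c_v)\in E$. The character $f_i$ of $V_i$ has weight $x_i$, and $f_i^\natural(1)\ne0$.

The next lemma is a variant of a theorem of Serre \cite{SerreR}.

\begin{lem}\label{conn}
There is a finite Galois extension $K_0/K$ such that, for all $\lambda\in\Lambda$ and $\sigma\in\Gal(\El/E_\lambda)$, the image of $\Gamma_{K_0}$ under $(\rho_\lambda,\sigma\rho_\lambda)$ has connected Zariski closure in $H\times H$.
\end{lem}

\begin{proof}
Let us embed $H$ in some $\GL_d$ over $E$. Pick $\lambda_0\in\Lambda$, of residue characteristic $\ell_0$, and a lattice that is stable under $\rho_{\lambda_0}$. Let $K_0$ be the field cut out by the action on this lattice modulo $\ell_0^2$.

Let $u$ be a place of $K_0$ that lies neither above $S$ nor above $\ell\ell_0$. The eigenvalues of $\rho_{\lambda_0}(\Fr_u)$ are congruent to $1$ modulo $\ell_0^2$, so they generate a torsion-free group. The matrices $\rho_{\lambda_0}(\Fr_u)$, $\rho_\lambda(\Fr_u)$ and $\sigma\rho_\lambda(\Fr_u)$ have the same characteristic polynomial, which has coefficients in $E$. Hence the eigenvalues of $(\rho_\lambda\oplus\sigma\rho_\lambda)(\Fr_u)$ generate a torsion-free group, and therefore the powers of this matrix have connected Zariski closure. So all these Frobenius elements map to the identity component of the group in question. By Chebotarev's theorem, it has no other components.
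\end{proof}

Let us enlarge $S$ so that $K_0/K$ is unramified at the finite places outside $S$. Let us also enlarge $E$ so that it is Galois over $\Q$ and contains $K_0$ and all $n$th roots of all units of $K$. In particular, $E$ contains the $n$th roots of unity. Lemma \ref{conn} remains true with the same $K_0$. From now on $\tau$ runs through the embeddings $K\hookrightarrow E$.

\section{Power residue symbols}\label{PRS}

We identify finite places with prime ideals. If $\p$ is a prime of $E$, or of a finite extension of $E$, then $\ord_\p(\tau v)$ denotes the exponent of $\p$ in the ideal generated by $\tau(v)$.

\begin{prop}\label{key}
There exists a family $e=(e_\tau)$ of cocharacters of $C$ with the following property. For every class function $f$ of weight $x$ there is a finite set $T$ of primes of $E$ such that
\begin{equation}\label{cong}
\ord_\p f^\natural(c_v)+\sum_\tau\langle x,e_\tau\rangle\,\ord_\p(\tau v)\equiv0\pmod n
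\end{equation}
for all $\p\notin T$ and all $v\notin S$ with $f^\natural(c_v)\neq0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\Lambda_1$ be the set of $\lambda\in\Lambda$ such that $\ell$ splits completely in $E$, does not divide $n$ and does not lie below $S$. It has density $1$. For $\lambda\in\Lambda_1$ we have $E_\lambda=\Q_\ell$ and $\ell\equiv1\pmod n$. Let us choose $\sigma=\sigma_\lambda\in\Gal(\El/E_\lambda)$ that induces the Frobenius automorphism of the residue field, and put
$$\{a\}_\lambda=\sigma(\sqrt[n]{a})/\sqrt[n]{a},\qquad a\in E_\lambda^*.$$
On $\Z_\ell^*$ this character is the $n$th power residue symbol.

\begin{lem}\label{chi}
For each $\lambda\in\Lambda_1$ there is a continuous character $\chi_\lambda:\Gamma_{K_0}\to C[n]$ that is invariant under conjugation by $\Gamma_K$, is unramified outside $S$ and $\ell$, and has the following property. If $f$ has weight $x$, $g\in\Gamma_K$ and $\gamma\in\Gamma_{K_0}$ then
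\begin{equation}\label{twist}
\{f^\natural(\rho_\lambda(g\gamma))\}_\lambda=x(\chi_\lambda(\gamma))\cdot\{f^\natural(\rho_\lambda(g))\}_\lambda,
\end{equation}
provided that both values of $f^\natural$ are nonzero.
\end{lem}

\begin{proof}[Proof of Lemma \ref{chi}]
By continuity and Chebotarev's theorem, $f^\natural\circ\rho_\lambda$ takes values in $E_\lambda$. So both sides of \eqref{twist} make sense.

Let us put $G_1=\ker\delta$. It is a central extension of $H$ by $C[n]$. Let $P$ be the quotient of $G_1\times G_1$ by the diagonal copy of $C[n]$. The kernel of $P\to H\times H$ is central, and we identify it with $C[n]$ by means of $z\mapsto(1,z)$.

For $g\in\Gamma_K$ choose $h\in G_1(\El)$ above $\rho_\lambda(g)$. Since $\sigma$ fixes $C[n]$, the image $r(g)$ of $(h,\sigma h)$ in $P$ does not depend on this choice. We get a continuous homomorphism
$$r:\Gamma_K\to P(\El)$$
that is trivial on $\ker\rho_\lambda$. Let $M$ be the Zariski closure of its image and $M^0$ the identity component of $M$.

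Let $U\subset P$ be the open set where $f(h_1)\ne0$. The ratio $R=f(h_2)/f(h_1)$ is a regular function on $U$. The set $U$ is stable under $C[n]$, and
$$R(yz)=x(z)R(y)\qquad (y\in U,\ z\in C[n]).$$
Since $\delta(h)=1$, we have $f(h)^n=f^\natural(\rho_\lambda(g))$. If this number is nonzero then $r(g)\in U$ and
$$R(r(g))=\sigma(f(h))/f(h)=\{f^\natural(\rho_\lambda(g))\}_\lambda .$$
It follows that $R^n=1$ on $M\cap U$. The components of $M$ are irreducible, so $R$ is constant on the intersection of each of them with $U$.

Let us apply this to $f=f_i$. Then $U$ contains $C[n]$, and $R=1$ on $M^0\cap U$, while $R(z)=x_i(z)$ for $z\in C[n]$. Since $i$ is arbitrary, $M^0\cap C[n]=\{1\}$. On the other hand, Lemma \ref{conn} shows that $r(\Gamma_{K_0})\subset M^0\cdot C[n]$. We define $\chi_\lambda$ to be the composition
$$\Gamma_{K_0}\stackrel{r}{\longrightarrow}M^0\times C[n]\longrightarrow C[n].$$
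It is continuous, and it is unramified wherever $\rho_\lambda$ is. It is invariant under conjugation, because $M^0$ is normal in $M$ and $C[n]$ is central. Finally, $r(g\gamma)\chi_\lambda(\gamma)^{-1}$ and $r(g)$ lie in the same component of $M$. So $R$ takes the same value at these two points, which is \eqref{twist}.
\end{proof}

Let $\lambda\in\Lambda_1$. The places of $K$ above $\ell$ are the places $v_\tau=\tau^{-1}(\lambda)$, and they are pairwise distinct. They split completely in $K_0$, so their decomposition groups lie in $\Gamma_{K_0}$. By local class field theory, $\chi_\lambda$ defines a character of $K_{v_\tau}^*=\Q_\ell^*$. By the invariance under conjugation, this character does not depend on the choice of a decomposition group. Its restriction to $\Z_\ell^*$ has the form
\begin{equation}\label{inertia}
u\mapsto\{u\}_\lambda^{e_\tau}
\end{equation}
for some $e_\tau\in\Z^k$, which is unique modulo $n$.

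There are only finitely many families $(e_\tau)$ modulo $n$. Hence one and the same family $e$ works for all $\lambda$ in a subset $\Lambda_2\subset\Lambda_1$ of positive upper density. We will show that this $e$ satisfies \eqref{cong}.

Let $h_K$ be the class number of $K$ and let $\lambda\in\Lambda_2$. Consider the character of $(K\otimes\R)^*\times\prod_v\OO_v^*$ that is given by \eqref{inertia} at each $v_\tau$ and is trivial on the other factors. It kills $\OO_K^*$, because all conjugates of units of $K$ are $n$th powers in $E$. So it extends to an id\`ele class character killed by $nh_K$. We view this extension as a character $\omega_\lambda:\Gamma_K\to C[nh_K]$.

The character $\chi_\lambda\omega_\lambda^{-1}$ of $\Gamma_{K_0}$ is killed by $nh_K$. It is unramified at all finite places outside $S$, including those above $\ell$. Let $K_1$ be the maximal abelian extension of $K_0$ of exponent $nh_K$ that is unramified at these places. It is a finite Galois extension of $K$, it contains the Hilbert class field of $K$, and it does not depend on $\lambda$. We have
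$$\chi_\lambda=\omega_\lambda\ \text{ on }\Gamma_{K_1}\qquad\text{for all }\lambda\in\Lambda_2.$$

Now let $v,v'\notin S$ be two places with the same Frobenius class in $\Gal(K_1/K)$, and suppose that $f^\natural(c_v)$ and $f^\natural(c_{v'})$ are nonzero. Then $v'=\alpha v$ for some $\alpha\in K^*$, and we may choose Frobenius elements so that $\Fr_{v'}=\Fr_v\gamma$ with $\gamma\in\Gamma_{K_1}$. Suppose that $\lambda\in\Lambda_2$ and that neither $v$ nor $v'$ divides $\ell$. Since $\omega_\lambda$ kills the principal id\`ele $\alpha$,
$$\chi_\lambda(\gamma)=\omega_\lambda(\Fr_{v'})\,\omega_\lambda(\Fr_v)^{-1}=\prod_\tau\{\tau\alpha\}_\lambda^{-e_\tau}.$$
Combining this with \eqref{twist}, we obtain $\{b\}_\lambda=1$, where
\begin{equation}\label{b}
b=\frac{f^\natural(c_{v'})}{f^\natural(c_v)}\prod_\tau(\tau\alpha)^{\langle x,e_\tau\rangle}\in E^*.
\end{equation}

Let $\Phi\subset E^*/E^{*n}$ be the group of all classes whose symbol is trivial at all but finitely many $\lambda\in\Lambda_2$. A subgroup of $\Phi$ of finite order $t$ defines a Kummer extension of $E$ of degree $t$, in which almost all $\lambda\in\Lambda_2$ split completely. So the upper density of $\Lambda_2$ is at most $1/t$. This bounds $t$, and therefore $\Phi$ is finite.

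Let us consider those conjugacy classes of $\Gal(K_1/K)$ that contain $\Fr_v$ for some $v\notin S$ with $f^\natural(c_v)\ne0$, and fix one such $v$ for each of them. Choose a finite set $T$ such that, for $\p\notin T$,
\begin{itemize}
\item $\ord_\p$ vanishes modulo $n$ on $\Phi$;
\item $\ord_\p f^\natural(c_v)=0$ and $\ord_\p(\tau v)=0$ for all $\tau$ and all the chosen $v$.
\end{itemize}
Let $v'\notin S$ be any place with $f^\natural(c_{v'})\neq0$, and let $v$ be the chosen place of the same class. The class of the number \eqref{b} lies in $\Phi$, and $\ord_\p(\tau\alpha)=\ord_\p(\tau v')$ for $\p\notin T$. Applying $\ord_\p$ to \eqref{b}, we get \eqref{cong} for $v'$.
\end{proof}

We call the family $e$ constructed above the {\sl type} of the system. Only its class modulo $n$ matters.

\begin{rem}\label{read}
The congruence \eqref{cong} remains true for the primes of any finite extension $L$ of $E$ that do not lie above $T$.

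The type can be recovered from these congruences. Fix $\lambda_0\in\Lambda$. The functions $f_i^\natural\circ\rho_{\lambda_0}$ do not vanish on some open subgroup of $\Gamma_K$. So there are infinitely many primes $p$ that split completely in $L$ and satisfy $f_i^\natural(c_v)\ne0$ for all $i$ and all $v\mid p$. Take such a $p$ large enough, and take $v\mid p$. For each prime $\p\mid p$ of $L$ there is exactly one $\tau$ with $\tau^{-1}(\p)=v$, and every $\tau$ arises from some $\p$. For this $\tau$, the congruence \eqref{cong} reads
$$\ord_\p f_i^\natural(c_v)\equiv-\langle x_i,e_\tau\rangle\pmod n.$$
\end{rem}

\section{Hecke characters}\label{HC}

Let $e'=(e'_\tau)$ be a family of cocharacters of $C$. An {\sl algebraic Hecke character} of infinity type $e'$ is a homomorphism $\psi$ from the group of ideals of $K$ prime to a modulus $\mathfrak m$ to $C(\bar{\Q})$ such that
$$\psi((\alpha))=\prod_\tau(\tau\alpha)^{e'_\tau}$$
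for all totally positive $\alpha\equiv1\pmod{\mathfrak m}$. Its values are defined over a number field $L\supset E$. A power of any $v\nmid\mathfrak m$ is generated by such an $\alpha$, and therefore
\begin{equation}\label{ordpsi}
\ord_\p x(\psi(v))=\sum_\tau\langle x,e'_\tau\rangle\,\ord_\p(\tau v)
\end{equation}
for all primes $\p$ of $L$. By a theorem of Weil \cite{Weil}, $e'$ is an infinity type if and only if $e'_\tau+e'_{c\tau}$ depends neither on $\tau$ nor on the complex conjugation $c\in\Gal(E/\Q)$.

For each $\lambda$ there is a character $\psi_\lambda:\Gamma_K\to C(\El)$, unramified at all $v\nmid\ell\mathfrak m$, with $\psi_\lambda(\Fr_v)=\psi(v)$. It is de Rham with Hodge--Tate cocharacters $e'_\tau$, and it is crystalline at the places above $\ell$ that do not divide $\mathfrak m$. Conversely, a character $\Gamma_K\to C(\El)$ has the form $\psi_\lambda$ if it is geometric \cite[Ch. III]{SerreA}. By a theorem of Waldschmidt and Henniart \cite{Henniart}, the same is true if it is rational.

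Let us call the type $e$ {\sl algebraic} if it is congruent modulo $n$ to an infinity type. In this case we take $e$ to be equal to the infinity type of a character $\psi$, and we add the divisors of $\mathfrak m$ to $S$. Using \eqref{fibers}, we choose for each $v\notin S$ a point
$$\tilde c_v\in\Cl(G)(\bar{\Q})\quad\text{with}\quad\pi(\tilde c_v)=c_v,\quad\delta(\tilde c_v)=\psi(v).$$
We also let
$$o_\lambda\in H^2(\Gamma_K,C[n])$$
be the obstruction to lifting $(\rho_\lambda,\psi_\lambda)$ from $H\times C=G/C[n]$ to $G$. Here $\Gamma_K$ acts trivially on $C[n]$.

\begin{lem}\label{lift}
Suppose that $e$ is algebraic.
\begin{itemize}
\item[(i)] All the points $\tilde c_v$ are defined over one number field.
\item[(ii)] Suppose that $\tilde\rho$ is a lift of $\rho_\lambda$ such that $(\delta\tilde\rho/\psi_\lambda)^m=1$. Then $\cl(\tilde\rho(\Fr_v))\in C[mn]\cdot\tilde c_v$ for all $v\notin S$ with $v\nmid\ell$.
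\item[(iii)] There is a positive integer $m$, depending only on the class $o_\lambda$, for which such a lift exists and is unramified almost everywhere.
\end{itemize}
In particular, every $\rho_\lambda$ has a rational lift.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lift}]
(i) Let $f$ run through a finite set of generators of $E[G]^G$ that have weights. If $f$ has weight $x$ then
$$f(\tilde c_v)^n=f^\natural(c_v)\,x(\psi(v))\in L.$$
By \eqref{cong} and \eqref{ordpsi}, this number either is zero or has valuation divisible by $n$ at all primes outside a finite set that does not depend on $v$. The classes in $L^*/L^{*n}$ with the latter property form a finite group, by the finiteness of the class number and Dirichlet's unit theorem. The corresponding Kummer extension of $L$ contains all $f(\tilde c_v)$.

(ii) Let us write $\tilde\rho(\Fr_v)=zh$, where $z\in C$ and $\delta(h)=\psi(v)$. Then $z^{mn}=1$. The points $\cl(h)$ and $\tilde c_v$ lie in the same fiber of \eqref{fibers}, so they differ by an element of $C[n]$.

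(iii) By Theorem \ref{known}(I), the image of $o_\lambda$ in $H^2(\Gamma_K,C[mn])$ vanishes for some $m$. Hence a continuous set-theoretic lift of $(\rho_\lambda,\psi_\lambda)$ becomes a homomorphism $\tilde\rho$ after multiplication by a continuous cochain with values in $C[mn]$. Then $(\delta\tilde\rho/\psi_\lambda)^m=1$.

Almost all inertia groups are mapped by $\tilde\rho$ into $C[mn]$. The image of $\tilde\rho$ is profinite, so it has an open normal subgroup that meets $C[mn]$ trivially. Almost all inertia groups are mapped into this subgroup as well. Therefore their images are trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}(i)]
By Lemma \ref{lift}, it suffices to show that $e$ is algebraic if some $\rho_\lambda$ has a rational lift $\tilde\rho$. The character $\delta\tilde\rho$ is rational, so it comes from an algebraic Hecke character $\psi'$, of infinity type $e'$, say. Let $L\supset E$ be a number field over which $\psi'$ and almost all $\cl(\tilde\rho(\Fr_v))$ are defined. For almost all $v$, the number
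$$f_i^\natural(c_v)\,x_i(\psi'(v))=f_i(\tilde\rho(\Fr_v))^n$$
is an $n$th power in $L$. Let us take $v$, $\p$ and $\tau$ as in Remark \ref{read} and apply $\ord_\p$. We get $\langle x_i,e'_\tau-e_\tau\rangle\equiv0\pmod n$ for all $i$ and $\tau$. Thus $e\equiv e'\pmod n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}(ii)]
Again, it suffices to show that $e$ is algebraic.

The preimage in $G$ of the identity component of the center of $H$ is a normal torus $Z$. The group $G$ acts on $Z$ through a finite quotient, and it acts trivially on $C$ and on $Z/C$. Hence $Z$ is central and acts trivially on $\End(V_i)$. So the purity assumption applies to the representation $\End(V_i)$ of $H$.

Choose $h\in G(\bar{\Q})$ with $\cl(\pi(h))=c_v$, and let $\alpha_1,\dots,\alpha_{d_i}$ be its eigenvalues on $V_i$. By purity, every complex conjugation $c$ inverts all the ratios $\alpha_s/\alpha_t$. The number
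$$a=f_i^\natural(c_v)=\Bigl(\sum_s\alpha_s\Bigr)^n\Bigl(\prod_s\alpha_s\Bigr)^{-n/d_i}$$
is a polynomial with integer coefficients in these ratios. Therefore
$$a\cdot c(a)=\Bigl(\sum_{s,t}\alpha_s/\alpha_t\Bigr)^n.$$
The sum on the right is the trace of $c_v$ on $\End(V_i)$, so it lies in $E$. Let us take $v$, $\p$ and $\tau$ as in Remark \ref{read}, with $L=E$. The prime $c\p$ corresponds to the embedding $c\tau$. Applying $\ord_\p$, we get
\begin{equation}\label{sym}
e_\tau+e_{c\tau}\equiv0\pmod n
\end{equation}
for all $\tau$ and all complex conjugations $c\in\Gal(E/\Q)$.

Let $D$ be the normal subgroup of $\Gal(E/\Q)$ generated by all products of two complex conjugations, and let us put $F=K\cap E^D$. The field $F$ is totally real or CM, and it contains every totally real or CM subfield of $K$. Two embeddings of $K$ agree on $F$ if and only if they lie in the same $D$-orbit. By \eqref{sym}, the class of $e_\tau$ modulo $n$ depends only on $\tau|_F$.

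Our assumption means that either $F=\Q$ or $F$ is a CM field. In the first case we may choose all $e_\tau$ equal. In the second case all complex conjugations induce the same involution on the set of embeddings of $F$, and it has no fixed points. By \eqref{sym}, we may then choose the $e_\tau$ in their classes so that $e_\tau+e_{c\tau}=0$ for all $\tau$ and $c$. In both cases Weil's criterion is satisfied.
\end{proof}

\section{Hodge--Tate weights}\label{HT}

In this section the system is geometric. Since $C$ is a torus, each $\mu_\tau$ lifts to a cocharacter $\tilde\mu_\tau$ of $G_{\bar{\Q}}$. The class of $\delta\tilde\mu_\tau\in\Z^k$ modulo $n$ depends only on the conjugacy class of $\mu_\tau$.

\begin{lem}\label{weights}
We have $e_\tau\equiv\delta\tilde\mu_\tau\pmod n$ for all $\tau$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{weights}]
Pick $\lambda\in\Lambda_2$ and keep the notation of the proof of Lemma \ref{chi}. Let us put $v=v_\tau$, so that $K_v=\Q_\ell$. Let $I\subset\Gamma_v$ be the inertia group and $\kappa$ the cyclotomic character. By Theorem \ref{known}(II), the restriction of $\rho_\lambda$ to $\Gamma_v$ has a crystalline lift $\varphi$. The character $\delta\varphi$ is crystalline, so on $I$ it is equal to $\kappa^a$ for some $a\in\Z^k$. Moreover, $a\equiv\delta\tilde\mu_\tau\pmod n$.

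The representation $(\varphi,\sigma\varphi)$ is crystalline. A crystalline representation of $I$ with finite image is trivial, so the image of $I$ under $(\varphi,\sigma\varphi)$ has connected Zariski closure. Since $\sigma$ fixes the values of $\kappa$, this image lies in the group of pairs $(h_1,h_2)$ with $\delta(h_1)=\delta(h_2)$. The latter group has an algebraic homomorphism to $P$, given by
$$(h_1,h_2)\mapsto(h_1z^{-1},h_2z^{-1}),\qquad z\in C,\quad z^n=\delta(h_1).$$
By composition we get a homomorphism $r':I\to P(\El)$ whose image has connected Zariski closure.

Let $g\in I$ and $z^n=\kappa(g)^a$. We may compute $r(g)$ by means of $h=\varphi(g)z^{-1}$, and we find that
$$r(g)=r'(g)\cdot\frac{z}{\sigma z}=r'(g)\cdot\{\kappa(g)\}_\lambda^{-a}.$$
In particular, $r$ and $r'$ agree on a subgroup of finite index in $I$. By connectedness, $r'(I)\subset M^0$. Hence $\chi_\lambda(g)=\{\kappa(g)\}_\lambda^{-a}$. If $g$ corresponds to $u\in\Z_\ell^*$ under the reciprocity map then $\kappa(g)=u^{-1}$. Comparing with \eqref{inertia}, we get $e_\tau\equiv a\pmod n$.
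\end{proof}

\begin{prop}\label{uniform}
If $e$ is algebraic then the conclusion of Theorem \ref{geom}(ii) holds.
\end{prop}

\begin{proof}[Proof of Proposition \ref{uniform}]
Let $\lambda\in\Lambda$ and $v\mid\ell$. By Theorem \ref{known}(II), the restriction of $\rho_\lambda$ to $\Gamma_v$ has a de Rham lift $\varphi_v$, which we take to be crystalline if $v\notin S$. By Lemma \ref{weights}, the Hodge--Tate cocharacters of $\delta\varphi_v$ and $\psi_\lambda$ are congruent modulo $n$. Products of Lubin--Tate characters provide crystalline characters $\Gamma_v\to C(\El)$ with arbitrary Hodge--Tate cocharacters. Twisting $\varphi_v$ by one of them, we may assume that $\delta\varphi_v/\psi_\lambda$ has Hodge--Tate weights zero. This character then has finite order on inertia.

If $v\notin S$ then $\delta\varphi_v/\psi_\lambda$ is also crystalline, hence unramified, and it has an unramified $n$th root. After one more twist we have $\delta\varphi_v=\psi_\lambda$ on $\Gamma_v$. So $o_\lambda$ vanishes at $v$.

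If $v\notin S$ and $v\nmid\ell$ then $(\rho_\lambda,\psi_\lambda)$ is unramified at $v$. Since $H^2(\hat{\Z},C[n])=0$, its restriction to $\Gamma_v$ has an unramified lift $\varphi_v$ to $G$. So $o_\lambda$ vanishes at this $v$ too.

Thus all the classes $o_\lambda$ lie in the subgroup of $H^2(\Gamma_K,C[n])$ that consists of the classes vanishing at every finite place outside $S$. This subgroup is finite. Indeed, the local cohomology groups are finite, and so is the group of everywhere locally trivial classes, by Poitou--Tate duality \cite[Ch. VIII, Sect. 6]{NSW}. Lemma \ref{lift}(iii) now gives a single integer $m$ and lifts $\tilde\rho_\lambda$, unramified almost everywhere, such that
$$(\delta\tilde\rho_\lambda/\psi_\lambda)^m=1\qquad\text{for all }\lambda\in\Lambda.$$

For each of the places considered above we have $\tilde\rho_\lambda|_{\Gamma_v}=\varphi_v\eta_v$, where $\eta_v$ is a character with values in $C$. If $v\mid\ell$ then $\eta_v^n=\delta\tilde\rho_\lambda/\delta\varphi_v$ has finite order on inertia. Hence $\eta_v$ is de Rham, and $\tilde\rho_\lambda$ is geometric. If $v\notin S$ and $v\nmid\ell$ then $\eta_v^{mn}=1$, and almost all of these $\eta_v$ are unramified.

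It remains to remove the extra ramification. By a theorem of Chevalley \cite{Chevalley}, there is a nonzero ideal $\mathfrak n\subset\OO_K$ such that every unit congruent to $1$ modulo $\mathfrak n$ is the $mn$th power of a unit. Let $S'$ consist of $S$ and the divisors of $\mathfrak n$. The $\eta_v$ with $v\notin S'$ and $v\nmid\ell$ define a character $\eta$ of $\prod_v\OO_v^*$. It is killed by $mn$, so its restriction to $\OO_K^*$ factors through the image of $\OO_K^*$ in $(\OO_K/\mathfrak n)^*$. Hence there is a character $\eta'$ of $(\OO_K/\mathfrak n)^*$ such that $\eta\eta'$ kills $\OO_K^*$. Then $\eta\eta'$ extends to an id\`ele class character killed by
$$m'=mn\cdot h_K\cdot\#(\OO_K/\mathfrak n)^*.$$
Let us twist $\tilde\rho_\lambda$ by the inverse of this character. The new lift is geometric, is unramified outside $S'$ and $\ell$, and satisfies $(\delta\tilde\rho_\lambda/\psi_\lambda)^{m'}=1$. Neither $S'$ nor $m'$ depends on $\lambda$. By Lemma \ref{lift}(i) and (ii), we may take $N=m'n$, and we may take for $E'$ any number field over which $C[N]$ and all the $\tilde c_v$ are pointwise defined.
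\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
First, let $C$ be a torus, and let $\tilde\rho$ be a geometric lift of some $\rho_\lambda$. The character $\delta\tilde\rho$ is geometric, so it comes from an algebraic Hecke character. By Lemma \ref{weights}, its infinity type is congruent to $e$ modulo $n$. Hence $e$ is algebraic, and Proposition \ref{uniform} proves (ii).

Further, $\tilde\rho$ differs from the lift $\tilde\rho_\lambda$ of (ii) by a character with values in $C$. This character is the composition of the geometric representation $(\tilde\rho,\tilde\rho_\lambda)$ with the algebraic homomorphism
$$G\times_HG\to C,\qquad(h_1,h_2)\mapsto h_1h_2^{-1}.$$
So it is geometric and comes from an algebraic Hecke character. Since $\tilde\rho_\lambda$ is rational, so is $\tilde\rho$. This proves (i) for tori.

Now let $C$ be an arbitrary central subgroup. It is of multiplicative type, so after enlarging $E$ we may embed it in a split torus $C'$. Let us put $G'=(G\times C')/C$, where $C$ is embedded antidiagonally. Then $G\subset G'$, and $G'$ is a central extension of $H$ by $C'$. A geometric lift to $G$ is a geometric lift to $G'$, and as such it is rational. Every character of $C$ extends to $C'$, so every irreducible representation of $G_{\bar{\Q}}$ extends to $G'_{\bar{\Q}}$. Hence the restriction map $E[G']^{G'}\to E[G]^G$ is surjective, and the lift is rational as a representation with values in $G$.
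\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}(iii)]
We have seen that the existence of a rational lift and the existence of a geometric lift are both equivalent to the algebraicity of $e$.
\end{proof}

\section{Clifford groups and dihedral representations}\label{EX}

\begin{ex}
Let $Y$ be a smooth projective geometrically connected variety over an arbitrary number field $K$, and let $0\le 2i\le\dim Y$. An ample class on $Y$ provides $V=H^{2i}(Y(\C),\Q(i))$ with a nondegenerate quadratic form. Let $H=\mathrm{O}(V)$ and let $G$ be the Clifford group of $V$, which is a central extension of $H$ by $\Gm$. \'Etale cohomology gives us representations $\rho_\ell:\Gamma_K\to H(\Q_\ell)$.

The class functions on $\mathrm{O}(V)$ are generated by the coefficients of the characteristic polynomial. By Deligne's theorem \cite{Deligne}, the $\rho_\ell$ therefore form a compatible system. A cocharacter of $\mathrm{O}(V)$ is determined up to conjugacy by its weights on $V$. Hence Faltings' comparison theorems \cite{Faltings} show that the system is geometric, and that $\mu_\tau$ is determined by the Hodge numbers of $Y$. In particular, $\mu_\tau$ does not depend on $\tau$. By Lemma \ref{weights}, the type $e$ is congruent to the infinity type of a power of the norm.

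So Proposition \ref{uniform} applies. Let the lifts $\tilde\rho_\ell$ act on the Clifford algebra of $V$ by left multiplication, or on a spin module. We obtain geometric representations of $\Gamma_K$, the Kuga--Satake representations of $Y$ in degree $2i$. Their Frobenius polynomials at all $v\notin S'$, $v\nmid\ell$, have coefficients in a single number field. These polynomials do not depend on $\ell$, up to multiplication of the variable by a root of unity of bounded order.
\end{ex}

The next example shows that the assumption on $K$ in Theorem \ref{abstract}(ii) cannot be omitted. Conrad \cite[Ex. 6.8]{Conrad} used representations of this shape to show that geometric lifts need not exist. Similar phenomena occur for Hilbert modular forms of mixed parity \cite{DLP,PatV}.

\begin{ex}\label{dihedral}
Let $K$ be a real quadratic field with embeddings $\tau_1,\tau_2$. Let $F$ be a totally imaginary quadratic extension of $K$, and let $t$ be an extension of $\tau_1$ to $F$. The compact group $\A_F^*/F^*\A_K^*$ contains $(\C^*/\R^*)^2$ as a closed subgroup, so every character of this subgroup extends to it. We get an algebraic Hecke character $\xi$ of $F$ such that
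$$\xi((\alpha))=t(\alpha)/\overline{t(\alpha)}$$
for all $\alpha\equiv1$ modulo the conductor, and $\xi(\bar w)=\xi(w)^{-1}$ for almost all places $w$ of $F$. Let $E$ be a sufficiently large number field that contains $F$ and the values of $\xi$.

Let $c\in\Gamma_K$ be a complex conjugation, so that $\Gamma_K=\Gamma_F\rtimes\{1,c\}$. Conjugation by $c$ inverts $\xi_\lambda$. Hence the formulas
$$\rho_\lambda(g)=\begin{pmatrix}\xi_\lambda(g)&0\\0&1\end{pmatrix}\quad(g\in\Gamma_F),\qquad
\rho_\lambda(c)=\begin{pmatrix}0&1\\1&0\end{pmatrix}$$
define representations $\rho_\lambda:\Gamma_K\to\PGL_2(E_\lambda)$. Let us take $G=\GL_2$, $n=2$ and $f_1^\natural=\tr^2/\det$. The value of $f_1^\natural$ at $\rho_\lambda(\Fr_v)$ is $0$ if $v$ is inert in $F$, and it is
$$(1+\xi(w))^2/\xi(w)$$
if $v$ splits as $w\bar w$. So the $\rho_\lambda$ form a pure compatible system.

Let $v$, $\p$ and $\tau$ be as in Remark \ref{read}. Then $\ord_\p\xi(w)=\pm1$ if $\tau=\tau_1$, and $\ord_\p\xi(w)=0$ if $\tau=\tau_2$. Thus $e_{\tau_1}$ is odd and $e_{\tau_2}$ is even. By Weil's criterion, all infinity types of $K$ are constant, so $e$ is not algebraic. The proof of Theorem \ref{abstract}(i) shows that no $\rho_\lambda$ has a rational lift to $\GL_2$.
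\end{ex}

\begin{thebibliography}{99}

\bibitem{Chevalley} C. Chevalley, {\em Deux th\'eor\`emes d'arithm\'etique}. J. Math. Soc. Japan {\bf 3} (1951), 36--44.

\bibitem{Conrad} B. Conrad, {\em Lifting global representations with local properties}. Preprint, 2011.

\bibitem{Deligne} P. Deligne, {\em La conjecture de Weil.} I. Publ. Math. IHES {\bf 43} (1974), 273--307.

\bibitem{DLP} L. Demb\'el\'e, D. Loeffler, A. Pacetti, {\em Non-paritious Hilbert modular forms}. Math. Z. {\bf 292} (2019), 361--385.

\bibitem{EJ} A.-S. Elsenhans, J. Jahnel, {\em On the characteristic polynomial of the Frobenius on \'etale cohomology}. Duke Math. J. {\bf 164} (2015), 2161--2184.

\bibitem{Faltings} G. Faltings, {\em Crystalline cohomology and $p$-adic Galois-representations}. In: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem{FM} J.-M. Fontaine, B. Mazur, {\em Geometric Galois representations}. In: Elliptic curves, modular forms, and Fermat's last theorem, International Press, 1995, 41--78.

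\bibitem{Henniart} G. Henniart, {\em Repr\'esentations $\ell$-adiques ab\'eliennes}. In: S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Progr. Math. {\bf 22}, Birkh\"auser, 1982, 107--126.

\bibitem{Khare} C. Khare, {\em Compatible systems of mod $p$ Galois representations and Hecke characters}. Math. Res. Lett. {\bf 10} (2003), 71--83.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, Cohomology of number fields, 2nd edition, Springer, 2008.

\bibitem{Noot} R. Noot, {\em Lifting systems of Galois representations associated to abelian varieties}. J. Ramanujan Math. Soc. {\bf 21} (2006), 299--342.

\bibitem{PatV} S. Patrikis, {\em Variations on a theorem of Tate}. Mem. Amer. Math. Soc. {\bf 258} (2019), no. 1238; arXiv:1207.6724.

\bibitem{PatG} S. Patrikis, {\em Generalized Kuga--Satake theory and good reduction properties of Galois representations}. Algebra Number Theory {\bf 11} (2017), 2397--2423; arXiv:1604.05821.

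\bibitem{Ribet} K. Ribet, {\em Twists of modular forms and endomorphisms of abelian varieties}. Math. Ann. {\bf 253} (1980), 43--62.

\bibitem{SerreA} J.-P. Serre, Abelian $\ell$-adic representations and elliptic curves, 2nd edition, Addison-Wesley, 1989.

\bibitem{SerreW} J.-P. Serre, {\em Modular forms of weight one and Galois representations}. In: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{SerreR} J.-P. Serre, {\em Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}. In: \OE uvres, vol. IV, no. 133, Springer, 2000.

\bibitem{SerreM} J.-P. Serre, {\em Propri\'et\'es conjecturales des groupes de Galois motiviques et des repr\'esentations $\ell$-adiques}. In: Motives, Proc. Sympos. Pure Math. {\bf 55}, Part 1 (1994), 377--400.

\bibitem{Weil} A. Weil, {\em On a certain type of characters of the id\`ele-class group of an algebraic number-field}. In: Proceedings of the International Symposium on Algebraic Number Theory (Tokyo and Nikko, 1955), 1--7.

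\bibitem{Wint} J.-P. Wintenberger, {\em Rel\`evement selon une isog\'enie de syst\`emes de repr\'esentations $\ell$-adiques associ\'es aux motifs}. Invent. Math. {\bf 120} (1995), 215--240.

\end{thebibliography}
\end{document}
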